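\documentclass[a4paper]{amsart}
\usepackage{fullpage,mathtools,amssymb,mathrsfs,enumitem,hyperref}
\setenumerate{label={\upshape(\arabic*)},nosep}
\newlist{enur}{enumerate}{1}
\setlist[enur]{label={\upshape(\roman*)},nosep}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\coh}{\mathsf{coh}}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}
\newcommand{\sHom}{\mathscr{H}\!\mathit{om}}
\newcommand{\cA}[1]{\coh^{\mathrm{ass}}_{#1}}
\newcommand{\OO}{\mathscr{O}}
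\newcommand{\X}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\wh}{\widehat}
\newcommand{\imp}{$\Rightarrow$}

\begin{document}

\title{Classifying torsionfree classes of coherent sheaves on an arbitrary noetherian scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a noetherian scheme, $\Phi$ a subset of $X$, and $\LL$ a monoid of line bundles, possibly trivial. We give a necessary and sufficient geometric condition for $\Phi$ to be the set of associated points of exactly one torsionfree class of coherent sheaves closed under tensoring with $\LL$. When it fails, there are infinitely many such classes. We also determine all noetherian schemes on which Saito's classifications of torsionfree classes and torsion classes hold. They include all regular schemes, separated or not, but not all proper surfaces.

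In addition, we classify the Serre subcategories of the exact category of coherent sheaves with associated points in $\Phi$, with no assumption on the noetherian scheme $X$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gabriel \cite{Gab} showed that a Serre subcategory of the category $\coh X$ of coherent sheaves on a noetherian scheme is determined by its support. For affine $X$, Takahashi \cite{Tak} proved that the assignments
\[
\X\mapsto\Ass\X:=\bigcup_{F\in\X}\Ass F,\qquad
\Phi\mapsto\cA{\Phi}X:=\{F\in\coh X\mid\Ass F\subseteq\Phi\}
\]
identify the torsionfree classes of $\coh X$ with the subsets of $X$. Still in the affine case, narrow subcategories are Serre \cite{SW}, so are tensor ideals closed under summands and extensions \cite{IMST}, and IE-closed subcategories are torsionfree classes \cite{Eno}. The terminology is recalled in \S\ref{ss:subcat}.

Takahashi's theorem fails on the projective line. Saito \cite{Sai} extended all these results to \emph{divisorial} noetherian schemes by restricting to subcategories \emph{closed under tensoring with line bundles}. Recently he weakened the first hypothesis: it is enough that iterated extensions of line bundles generate the category of quasi-coherent sheaves \cite[Corollaries 6.5 and 6.6]{Sai2}. As for the second hypothesis, he determined when it is automatic on a smooth projective curve \cite[\S5.3]{Sai}.

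Our first aim is to replace both hypotheses by a condition that is necessary and sufficient. For $\LL\subseteq\Pic X$, a subcategory is \emph{$\LL$-closed} if it is stable under $-\otimes L$ for all $L\in\LL$. For $\LL=\{\OO_X\}$ this is no restriction. Let $Z_x$ denote the integral closed subscheme with generic point $x$.

\begin{thma}[$=$ Theorem \ref{thm:main}]\label{A}
Let $X$ be a noetherian scheme, $\LL$ a submonoid of $\Pic X$, and $\Phi$ a subset of $X$. The following are equivalent.
\begin{enur}
\item $\cA{\Phi}X$ is the only $\LL$-closed torsionfree class $\X$ with $\Ass\X=\Phi$.
\item There are only finitely many such classes.
\item For each $x\in\Phi$, there is $L\in\LL$ such that $L|_{Z_x}$ is big modulo $\Phi\cap Z_x$.
\end{enur}
\end{thma}

Bigness modulo a subset is introduced in Definition \ref{dfn:big}. Suppose that the normalization $\nu$ of $Z_x$ is finite, as it is for schemes of finite type over a field or over $\mathbb Z$. Then the condition says that $\nu^*L+D$ is big for some effective Weil divisor $D$ whose generic points lie over $\Phi$ (Proposition \ref{prp:Weil}). For trivial $\LL$, Theorem \ref{A} extends Saito's result on curves to every noetherian scheme. On a smooth projective surface it becomes a numerical criterion (Corollary \ref{cor:surface}).

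Next we let $\Phi$ vary and find the exact range of the classifications in \cite{Sai}.

\begin{thma}[$=$ Theorem \ref{thm:range}]\label{B}
Let $X$ be a noetherian scheme and $\LL$ a subgroup of $\Pic X$. The following are equivalent.
\begin{enur}
\item On each integral closed subscheme of $X$, some member of $\LL$ is big.
\item Each nonzero coherent sheaf receives a nonzero morphism from a member of $\LL$.
\item $\Ass$ is a bijection from the $\LL$-closed torsionfree classes to the subsets of $X$.
\item Each $\LL$-closed narrow subcategory is Serre.
\item Each $\LL$-closed torsion class is Serre.
\item Each $\LL$-closed wide subcategory is Serre.
\item Each $\LL$-closed IE-closed subcategory is a torsionfree class.
\end{enur}
\end{thma}

Take $\LL=\Pic X$. The hypotheses of \cite{Sai,Sai2} imply (ii), and they are strictly stronger. Indeed, the conditions hold on every regular noetherian scheme, even one without enough vector bundles (Example \ref{ex:regular}). They also hold on some non-divisorial proper surfaces, and fail on others (Example \ref{ex:glue}). Hence the divisorial hypothesis cannot simply be deleted from Saito's theorem. To obtain a classification on all noetherian schemes, one replaces twisting by the functors $\sHom(G,-)$; see Proposition \ref{prp:ideal}.

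Our second aim concerns Serre subcategories of a torsionfree class. Saito \cite[\S4]{Sai} proved the following theorem for schemes with an ample line bundle. Here the hypothesis can be removed altogether.

\begin{thma}[$=$ Theorem \ref{thm:Serre}]\label{C}
Let $X$ be a noetherian scheme and $\Phi\subseteq X$. Then $\Ass$ is a bijection from the Serre subcategories of the exact category $\cA{\Phi}X$ to the specialization-closed subsets of $\Phi$.
\end{thma}

We do not list the additional classes that appear when the conditions of Theorem \ref{A} fail. Already for the generic point of $\mathbb P^2$, their poset contains the poset of torsionfree classes of every finite-dimensional algebra (Proposition \ref{prp:wild}).

Several ideas come from earlier work. The d\'evissage in \S\ref{ss:rank} adapts that of \cite[\S3.2]{Sai}. Ito and Olander \cite{IO} used bigness on all integral closed subschemes to characterize the line bundles whose powers generate the derived category; for cyclic $\LL$, their condition is (i) of Theorem \ref{B}. Controlling symbolic powers through Chevalley's lemma and associated primes of completions is the method of the theory of symbolic topologies \cite{Sch}. One-dimensional associated primes of completions also govern the coherence of direct images under open immersions \cite{Kol}.

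\medskip\noindent
{\bf Conventions.}
Throughout, $X$ is a noetherian scheme, not necessarily separated. Subcategories are full, additive and closed under isomorphisms. A sheaf on a closed subscheme is identified with its direct image, which has the same associated points. For a section $s$ of a line bundle on $Z$, its nonvanishing locus is written $Z_s$. A hat denotes completion at the maximal ideal of a local ring.

\section{Preliminaries}

\subsection{Subcategories}\label{ss:subcat}
In this subsection, we fix terminology and record two categorical tools. An extension-closed subcategory of an abelian category is
\begin{itemize}[nosep]
\item a \emph{torsionfree class}, a \emph{torsion class}, or \emph{Serre}, if it is closed under subobjects, quotients, or both, respectively;
\item \emph{IE-closed}, \emph{narrow}, or \emph{wide}, if it is closed under images, cokernels, or kernels and cokernels, respectively, of morphisms between its objects.
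\end{itemize}
Let $\X$ be extension-closed. A subcategory $\cS\subseteq\X$ is a \emph{Serre subcategory of $\X$} if, in each short exact sequence with terms in $\X$, the middle term lies in $\cS$ exactly when both outer terms do.

\begin{lem}\label{lem:absorb}
Let $\X\subseteq\coh X$ be extension-closed and $G\in\coh X$. Suppose that every morphism from an object of $\X$ to $G$ has its image in $\X$, and that every nonzero quotient of $G$ receives a nonzero morphism from an object of $\X$. Then $G\in\X$.
\end{lem}
\begin{proof}
Let $G'$ be maximal among the subsheaves of $G$ in $\X$. If $G'\ne G$, take a nonzero morphism $F\to G/G'$ with $F\in\X$. The fibre product $F\times_{G/G'}G$ is an extension of $F$ by $G'$, so it lies in $\X$. Its image in $G$ lies in $\X$ and strictly contains $G'$, a contradiction.
\end{proof}

\begin{fct}[{\cite[1.2]{Rin}}]\label{fct:Ringel}
Let $\mathcal B$ be a set of nonzero objects of an abelian category such that every nonzero morphism between members of $\mathcal B$ is invertible. The objects having a finite filtration with factors in $\mathcal B$ form a wide subcategory, in which the members of $\mathcal B$ are simple.
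\end{fct}

\subsection{Sheaves of rank one}\label{ss:rank}
In this subsection, we reduce the study of torsionfree classes to sheaves of rank one. Let $Z$ be an integral noetherian scheme with function field $K$. A \emph{fractional ideal} on $Z$ is a nonzero coherent subsheaf of the constant sheaf $K$. For $x\in X$, let $\R_x$ be the class of coherent torsionfree sheaves of rank one on $Z_x$. Each of them is isomorphic to a fractional ideal on $Z_x$ and has $x$ as its only associated point. We use the standard formula
\begin{equation}\label{eq:AssHom}
\Ass\sHom(F,G)=\Supp F\cap\Ass G\qquad(F,G\in\coh X).
\end{equation}

\begin{lem}\label{lem:dev}
Let $F\in\coh X$.
\begin{enumerate}
\item If $x\in\Ass F$, then $F$ has a subsheaf in $\R_x$.
\item $F$ has a finite filtration with factors in $\bigcup_{x\in\Ass F}\R_x$.
\end{enumerate}
\end{lem}
\begin{proof}
A torsionfree coherent sheaf on $Z_x$ has a filtration with factors in $\R_x$, obtained by intersecting it with a full flag of its stalk at $x$. For $x\in\Ass F$, put $G:=\sHom(\OO_{Z_x},F)\subseteq F$. This is a sheaf on $Z_x$ with $G_x\neq0$.

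(1) The torsion subsheaf of $G$ is killed by a nonzero ideal $I\subseteq\OO_{Z_x}$. By the Artin--Rees lemma, $I^nG$ is torsionfree for $n\gg0$. It is nonzero, so it has a subsheaf in $\R_x$.

(2) If $F\ne0$, choose $x\in\Ass F$ with no proper specialization in $\Ass F$. Then $\Ass G=\{x\}$ by \eqref{eq:AssHom}, so $G$ is torsionfree on $Z_x$. The quotient $F/G$ embeds in $\sHom(I_{Z_x},F)$, whence $\Ass(F/G)\subseteq\Ass F$. Repeat with $F/G$. The process stops because $F$ is noetherian.
\end{proof}

\begin{cor}\label{cor:dev}
Let $\X\subseteq\coh X$ be a torsionfree class and $\Phi=\Ass\X$. Then $\X$ meets $\R_x$ for each $x\in\Phi$. Moreover, $\X=\cA{\Phi}X$ if and only if $\R_x\subseteq\X$ for all $x\in\Phi$.\qed
\end{cor}

Note that, for every $\Phi\subseteq X$, the category $\cA{\Phi}X$ is a $\Pic X$-closed torsionfree class whose set of associated points is $\Phi$.

\subsection{Big line bundles}
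A line bundle $L$ on an integral noetherian scheme $Z$ is \emph{big} if there are $n\ge1$ and $0\ne s\in\Gamma(Z,L^{n})$ such that $Z_s$ is affine (cf.\ \cite{IO}). It suffices that $Z_s$ be contained in an affine open subset, because the inclusion $Z_s\to Z$ is an affine morphism. For projective varieties this is the usual notion.

\begin{lem}\label{lem:big}
If $L$ is big and $F,J$ are fractional ideals on $Z$, then $F$ embeds in $J\otimes L^n$ for some $n\geq 1$.
\end{lem}
\begin{proof}
The sheaf $\sHom(F,J)$ has a nonzero section over the affine scheme $Z_s$. After multiplication by a power of $s$, this section extends to $Z$. A nonzero morphism between torsionfree sheaves of rank one is injective.
\end{proof}

\section{Torsionfree classes with prescribed associated points}

In this section, we prove Theorem \ref{A}. Let $Z$ be an integral noetherian scheme with generic point $\eta$ and function field $K$. The facts from local algebra that we need are proved in Appendix \ref{app}.

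\subsection{Bigness modulo a subset}
Since the normalization of $Z$ need not be finite, we define divisors by means of completions.

A \emph{formal prime divisor} of $Z$ is a pair $(y,P)$ with $y\in Z$, $P\in\Ass\wh\OO_{Z,y}$ and $\dim\wh\OO_{Z,y}/P=1$. We call $y$ its \emph{centre}. By flatness, $P\cap\OO_{Z,y}=0$. The normalization of $\wh\OO_{Z,y}/P$ is a discrete valuation ring. Its valuation restricts to a valuation $v$ of $K$ that is nonnegative on $\OO_{Z,y}$ and positive on $\mm_y$. We also write $v$ for the pair, and $c(v)$ for its centre. For a nonzero rational section $s$ of a line bundle $L$, put $v(s):=v(s/e)$, where $e$ generates $L_y$.

Only finitely many formal prime divisors have their centre in a given proper closed subset (Lemma \ref{lem:finite}). If the normalization of $Z$ is finite, they are just its prime divisors (Lemma \ref{lem:normal}).

\begin{dfn}\label{dfn:big}
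Let $\Psi\subseteq Z$. A line bundle $L$ on $Z$ is \emph{big modulo $\Psi$} if there are $n\ge1$, a nonzero rational section $s$ of $L^n$, and a nonempty affine open subset $U\subseteq Z$ such that every formal prime divisor $v$ satisfies
\[
v(s)\ge0\ \text{ if }c(v)\notin\Psi,\qquad v(s)>0\ \text{ if }c(v)\notin\Psi\cup U.
\]
\end{dfn}

The point $\eta$ is never a centre, so we assume from now on that $\eta\notin\Psi$.

\begin{lem}\label{lem:shrink}
In Definition \ref{dfn:big}, we may arrange that $U$ lies in a prescribed nonempty open subset, that $s$ generates $L^n$ on $U$, and that the inclusion $U\to Z$ is an affine morphism.
\end{lem}
\begin{proof}
Choose $0\ne g\in\OO_Z(U)$ so that $U_g$ lies in the prescribed subset, in the locus where $s$ is a generator, and in each member of a finite cover of $Z$ by nonempty affine open subsets. The last condition makes $U_g\to Z$ affine.

Let $c(v)\notin\Psi\cup U_g$. If $c(v)\in U$, then $v(g)>0$ and $v(s)\geq0$. The remaining $v$ are finite in number and satisfy $v(s)>0$. We may therefore replace $(n,s,U)$ by $(mn,gs^m,U_g)$ for $m\gg0$.
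\end{proof}

Call a Weil divisor on a normal integral noetherian scheme \emph{big} if a positive multiple of it is linearly equivalent to an effective divisor whose complement lies in an affine open subset. On a normal projective variety, this again agrees with the usual notion.

\begin{prp}\label{prp:Weil}
Suppose that the normalization $\nu\colon Z'\to Z$ is finite. Then $L$ is big modulo $\Psi$ if and only if $\nu^*L+D$ is big for some effective Weil divisor $D$ on $Z'$, possibly zero, whose generic points all lie over $\Psi$.
\end{prp}
\begin{proof}
Take $(n,s,U)$ as in Lemma \ref{lem:shrink}. By Lemma \ref{lem:pure}, $Z'\setminus\nu^{-1}U$ is a union of prime divisors. Let $D$ be a large multiple of the sum of those whose generic point lies over $\Psi$. Then $\operatorname{div}(s)+nD$ is effective, and its complement is the affine scheme $\nu^{-1}U$.

Conversely, let $s$ be a rational section of $L^n$ such that $\operatorname{div}(s)+nD$ is effective and its complement lies in an affine open subset $U'\subseteq Z'$. A prime divisor $v$ with $c(v)\notin\Psi$ satisfies $v(s)\ge0$, with strict inequality if it misses $U'$. Choose a nonempty affine open subset $U\subseteq Z$ and a nonzero $g\in\OO_{Z'}(U')$ vanishing on $U'\setminus\nu^{-1}U$. Then $(mn,gs^m,U)$ satisfies Definition \ref{dfn:big} for $m\gg0$.
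\end{proof}

\subsection{Embedding large subsheaves}
In this subsection, we extend Lemma \ref{lem:big} to bigness modulo $\Psi$ and prove a converse.

A coherent subsheaf $F'$ of a fractional ideal $F$ is \emph{$\Psi$-large} if $\Ass(F/F')\subseteq\Psi$. Such subsheaves are nonzero and are closed under finite intersections. The basic examples are the symbolic powers
\[
F^{(q,k)}:=\operatorname{Ker}\bigl(F\to i_{q*}(F_q/\mm_q^kF_q)\bigr)\qquad(q\in\Psi,\ k\ge1),
\]
where $i_q\colon\Spec\OO_{Z,q}\to Z$ is the natural morphism. The stalk of $F^{(q,k)}$ at $q$ is $\mm_q^kF_q$.

When a point $y$ is fixed, we write $A:=\wh\OO_{Z,y}$ and $A_K:=K\otimes_{\OO_{Z,y}}A$. For a fractional ideal $F$, we regard $\wh F:=F_y\otimes A$ as a submodule of $A_K$. Since $F_y$ and $\OO_{Z,y}$ embed in each other, $\Ass\wh F=\Ass A$.

\begin{prp}\label{prp:suff}
Let $L$ be big modulo $\Psi$, and let $F,J$ be fractional ideals. Then some $\Psi$-large subsheaf of $F$ embeds in $J\otimes L^n$ for some $n\ge1$.
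\end{prp}
\begin{proof}
\emph{Step 1: a finite set of points.}
Replace $L$ by a power and apply Lemma \ref{lem:shrink}. We obtain an affine open immersion $U\to Z$ with $F|_U=J|_U$ and a generator $s$ of $L|_U$ such that, with $W:=Z\setminus U$,
\begin{equation}\label{eq:pos}
v(s)>0\quad\text{whenever }c(v)\in W\setminus\Psi .
\end{equation}
Identify $L$ with a fractional ideal by sending $s$ to $1$, and put $J_n:=JL^n\cong J\otimes L^n$. We look for a $\Psi$-large subsheaf of $F$ contained in some $J_n$.

The set $S:=\{y\in W\mid\depth J_y=1\}$ is finite by Lemma \ref{lem:finite}. For every $n$ and every coherent $F'\subseteq F$, we have
\begin{equation}\label{eq:S}
\Ass\bigl((F'+J_n)/J_n\bigr)\subseteq S.
\end{equation}
Indeed, this sheaf is supported on $W$, and at an associated point $y$ we have $0\ne H^0_{\mm_y}(K/J_{n,y})\cong H^1_{\mm_y}(J_y)$.

\emph{Step 2: an estimate in the completion.}
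Fix $y\in S$. Write $L_y=t^{-1}\OO_{Z,y}$ with $t\in K^\times$, so that $v(s)=v(t)$ whenever $c(v)\in\Spec\OO_{Z,y}$. Let $I\subseteq\OO_{Z,y}$ be the ideal of $W$, and let $\Omega\subseteq\Spec A$ be the inverse image of $\Psi$. Let $H$ be the largest submodule of $\wh F$ whose support is disjoint from $\Omega$. We claim that
\begin{equation}\label{eq:H}
H\subseteq\wh{J_n}=t^{-n}\wh J\qquad\text{for all }n\gg0 .
\end{equation}

We may assume $H\ne0$. Let $P$ be a minimal prime of $\Supp H$. Then $P\in\Ass A$ and $V(P)\cap\Omega=\emptyset$. The normalization $C$ of the complete local domain $A/P$ is finite over $A$, and its fraction field contains $K$.

Let $\rr$ be a prime of $C$ of height one, with images $Q\in\Spec A$ and $q\in Z$. Then $q\notin\Psi$. If $q\in U$, then $t$ is a unit of $\OO_{Z,q}$, and hence of $C_\rr$. Suppose that $q\in W$. As $A$ is universally catenary, the dimension formula gives $\dim A_Q/PA_Q=1$. Apply Lemma \ref{lem:flat} to $\OO_{Z,q}\to A_Q$ and $C_\rr$. It shows that the valuation of $C_\rr$ restricts on $K$ to a positive multiple of a formal prime divisor with centre $q$. Thus $t\in\rr C_\rr$ by \eqref{eq:pos}.

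It follows that $t\in C$ and that $t$ lies in every height one prime containing $IC$. The complement of $V(IC)$ is the inverse image of $U$, so all minimal primes of $IC$ have height one by Lemma \ref{lem:pure}. Hence a power of $t$ lies in $IC$. The determinant trick gives a monic polynomial $p_P\in A[T]$, with all nonleading coefficients in $IA$, such that $p_P(t)\in PA_K$.

Let $p$ be a high power of the product of the $p_P$ over the minimal primes $P$ of $\Supp H$. Then $p$ is monic, say of degree $d$, its nonleading coefficients lie in $IA$, and $p(t)H=0$. The module $H':=\sum_{0\le i<d}t^iH$ therefore satisfies
\[
tH'\subseteq H',\qquad t^dH'\subseteq IH'.
\]
The fractional ideal $\sum_{0\le i<d}FL^{-i}$ agrees with $J$ on $U$, and its completion contains $H'$. So $I^kH'\subseteq\wh J$ for some $k$. Consequently $t^nH\subseteq\wh J$ for $n\ge dk$, which proves \eqref{eq:H}.

\emph{Step 3: conclusion.}
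Fix $n\geq1$ for which the inclusion \eqref{eq:H} holds at all points of the finite set $S$. Choose a $\Psi$-large $F'\subseteq F$ for which the support of $(F'+J_n)/J_n$ is minimal. We show that this support is empty.

Otherwise, let $y$ be the generic point of one of its components. Then $y\in S$ by \eqref{eq:S}, and $\mm_y^kF'_y\subseteq J_{n,y}$ for some $k$. Use the notation of Step 2 at $y$, and put $H_0:=\bigcap\wh{F''}$, where $F''$ runs through the $\Psi$-large subsheaves of $F$ contained in $F'$. If $Q\in\Omega$ lies over $q\in\Psi$, the subsheaves $F'\cap F^{(q,j)}$ and Krull's intersection theorem give
\[
(H_0)_Q\subseteq\bigcap_{j\geq1}\mm_q^j\wh F_Q=0 .
\]
Thus $H_0\subseteq H\subseteq\wh{J_n}$. By Lemma \ref{lem:Chev} applied to $\wh{F'}/H_0$, some $F''$ satisfies
\[
\wh{F''}\subseteq H_0+\mm_y^k\wh{F'}\subseteq\wh{J_n}.
\]
By faithful flatness, $F''_y\subseteq J_{n,y}$. This contradicts the minimality of the support.
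\end{proof}

We now turn to the converse.

\begin{lem}\label{lem:integral}
Let $J'$ be a $\Psi$-large subsheaf of a fractional ideal $J$, and let $v=(y,P)$ be a formal prime divisor with $y\notin\Psi$. If $t\in K^\times$ satisfies $tJ'_y\subseteq J_y$, then $v(t)\ge0$.
\end{lem}
\begin{proof}
Let $H\subseteq\wh J$ be the submodule of elements killed by $P$. Its image in $\wh J/\wh{J'}$ is killed by $P$ and by a nonzero element of $\OO_{Z,y}$, so it has finite length. As $y\notin\Ass(J/J')$, this image is zero. Hence $tH\subseteq\wh J$, and so $tH\subseteq H$. By the determinant trick, $p(t)H=0$ for some monic $p\in A[T]$. Since $P\in\Ass\wh J$, the module $H$ has an element with annihilator $P$. Therefore $p(t)\in PA_K$, that is, $t$ is integral over $A/P$.
\end{proof}

\begin{prp}\label{prp:nec}
For every fractional ideal $J$, there is a fractional ideal $F\supseteq J$ with the following property. If $L$ is a line bundle and some $\Psi$-large subsheaf of $F$ embeds in $J\otimes L$, then $L$ is big modulo $\Psi$.
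\end{prp}
\begin{proof}
Fix a nonempty affine open subset $U$, and let $v_1,\dots,v_r$ be the formal prime divisors with centre outside $U$. Choose $f_i\in K^\times$ with $v_i(f_i)>0$. Put $f_0:=1$ and $F:=\sum_{i=0}^rf_i^{-1}J$.

Let $F'\subseteq F$ be $\Psi$-large. An embedding $F'\to J\otimes L$ is multiplication by a nonzero rational section $s$ of $L$. Each $J\cap f_iF'$ is $\Psi$-large in $J$, since $J/(J\cap f_iF')$ embeds in $f_iF/f_iF'$. Moreover, $s/f_i$ maps it into $J\otimes L$. By Lemma \ref{lem:integral}, $v(s)\ge v(f_i)$ for all $0\le i\le r$ whenever $c(v)\notin\Psi$. Thus $(1,s,U)$ satisfies Definition \ref{dfn:big}.
\end{proof}

\subsection{The criterion}
We combine the two propositions with the d\'evissage of \S\ref{ss:rank}.

\begin{thm}\label{thm:main}
Let $\LL$ be a submonoid of $\Pic X$ and $\Phi\subseteq X$. The following are equivalent.
\begin{enur}
\item $\cA{\Phi}X$ is the only $\LL$-closed torsionfree class $\X$ with $\Ass\X=\Phi$.
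\item There are only finitely many such classes.
\item For each $x\in\Phi$, there is $L\in\LL$ such that $L|_{Z_x}$ is big modulo $\Phi\cap Z_x$.
\end{enur}
\end{thm}
\begin{proof}
For $x\in\Phi$, put $\Psi_x:=(\Phi\cap Z_x)\setminus\{x\}$. The implication (i)\imp(ii) is trivial.

(iii)\imp(i). Let $\X$ be such a class. By Corollary \ref{cor:dev}, we must show that $\R_x\subseteq\X$ for $x\in\Phi$. By noetherian induction, we may assume this for all points of $\Psi_x$. Choose a fractional ideal $J\in\X$ on $Z_x$, and let $F$ be any fractional ideal on $Z_x$. Proposition \ref{prp:suff} gives a $\Psi_x$-large $F'\subseteq F$ that embeds in $J\otimes L^n\in\X$. Then $F'\in\X$, and $F/F'\in\X$ by Lemma \ref{lem:dev} (2). Hence $F\in\X$.

(ii)\imp(iii). Suppose that (iii) fails at $x$. For a fractional ideal $J$ on $Z_x$, let $\mathcal C_J$ consist of the subsheaves of the $J\otimes L$ with $L\in\LL$, together with the members of $\R_y$ for $y\in\Phi\setminus\{x\}$. This class is closed under subobjects and under tensoring with $\LL$. So the sheaves having a finite filtration with factors in $\mathcal C_J$ form an $\LL$-closed torsionfree class $\X_J$, and $\Ass\X_J=\Phi$.

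Let $F\supseteq J$ be given by Proposition \ref{prp:nec} for $\Psi_x$. Suppose that $F\in\X_J$, and take a filtration of $F$ with nonzero factors in $\mathcal C_J$. Its first term $F'$ has associated point $x$, so it embeds in $J\otimes L$ for some $L\in\LL$. The other factors are torsion sheaves on $Z_x$, so each lies in $\R_y$ for some $y\in\Psi_x$. Thus $F'$ is $\Psi_x$-large, and $L|_{Z_x}$ is big modulo $\Psi_x$, contrary to our assumption.

We conclude that $\X_J\subsetneq\X_F$. Iterating this construction gives an infinite ascending chain.
\end{proof}

\section{Classifying several subcategories on an arbitrary noetherian scheme}

In this section, we determine where the classifications of \cite[\S3]{Sai} hold as stated. We then give versions that hold everywhere.

\subsection{Subcategories closed under a group of line bundles}

\begin{thm}\label{thm:range}
For a subgroup $\LL$ of $\Pic X$, conditions {\upshape(i)--(vii)} of Theorem \ref{B} are equivalent.
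\end{thm}
\begin{proof}
Put $\mathcal N:=\{F\in\coh X\mid\Hom(L,F)=0\text{ for all }L\in\LL\}$. This is an $\LL$-closed torsionfree class, and (ii) says that $\mathcal N=0$.

(i)\imp(iii). This follows from Corollary \ref{cor:dev} and Lemma \ref{lem:big}.

(iii)\imp(ii). If $x\in\Ass\mathcal N$, then $\OO_{Z_x}\in\mathcal N$ by (iii). But $\Hom(\OO_X,\OO_{Z_x})\ne0$.

(ii)\imp(vii). By (ii) and \eqref{eq:AssHom}, we have the following.
\begin{itemize}
\item[$(*)$] If $G\ne0$ and $\Supp G\subseteq\Supp F$, there is a nonzero morphism $F\otimes L\to G$ with $L\in\LL$.
\end{itemize}
Let $\X$ be $\LL$-closed and IE-closed. By $(*)$, Lemma \ref{lem:absorb} applies to every subsheaf of every $F\in\X$. So $\X$ is a torsionfree class.

(vii)\imp(v). A torsion class is IE-closed.

(v)\imp(ii). The sheaves $F$ with $\Hom(F,\mathcal N)=0$ form an $\LL$-closed torsion class containing $\OO_X$. If it is Serre, it equals $\coh X$ by Gabriel's theorem, so $\mathcal N=0$.

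(ii)\imp(iv). Let $\X$ be $\LL$-closed and narrow, and let $G\subseteq F\in\X$. Choose $G'\subseteq G$ maximal with $F/G'\in\X$. If $G'\ne G$, then $(*)$ gives a nonzero morphism $F\otimes L\to G/G'$. The cokernel of its composite with $G/G'\to F/G'$ lies in $\X$, contradicting maximality. Hence $\X$ is a torsion class. It is Serre, because we have shown that (ii) implies (v).

(iv)\imp(vi). A wide subcategory is narrow.

(vi)\imp(i). Let $Z=Z_x$, and let $\Sigma$ be the set of nonzero global sections of the $L|_Z$ with $L\in\LL$. Put $V:=\bigcup_{s\in\Sigma}(Z\setminus Z_s)$, so that $x\notin V$. As $\Sigma$ is closed under products, a closed subset contained in $V$ is contained in a single $Z\setminus Z_s$. Let $\pi$ be the quotient functor of $\coh X$ by the Serre subcategory of sheaves supported in $V$.

The objects $\pi(L|_Z)$ are nonzero, and $L|_Z$ has no nonzero subsheaf supported in $V$. A nonzero morphism $\pi(L|_Z)\to\pi(L'|_Z)$ is therefore represented by a nonzero $\varphi\colon F\to L'|_Z$, where $F\subseteq L|_Z$ agrees with $L|_Z$ on some $Z_s$. For $n\gg0$, the section $s^n\varphi|_{Z_s}$ extends to some $t\in\Sigma$. Then $\varphi$ is invertible on $Z_{st}$, so $\pi(\varphi)$ is invertible.

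By Fact \ref{fct:Ringel}, the objects $\pi(L|_Z)$ generate under extensions a wide subcategory in which they are simple. Its inverse image $\mathcal W\subseteq\coh X$ is wide and $\LL$-closed, and hence Serre. Let $U\subseteq Z$ be a nonempty affine open subset and $I\subseteq\OO_Z$ the ideal of its complement. Then $I\in\mathcal W$ and $\pi(I)\ne0$, so $\pi(I)=\pi(\OO_Z)$ by simplicity. Thus $Z\setminus U\subseteq V$, which gives $s\in\Sigma$ with $Z_s\subseteq U$.
\end{proof}

\subsection{Hom ideals and tensor ideals}
A subcategory of $\coh X$ is a \emph{Hom ideal} if it is stable under $\sHom(G,-)$ for all $G\in\coh X$. It is a \emph{tensor ideal} if it is stable under all $G\otimes-$. On a divisorial scheme, a torsionfree class is a Hom ideal exactly when it is $\Pic X$-closed \cite[\S3.1]{Sai}. In these terms no hypothesis on $X$ is needed. For the case of torsion pairs, compare \cite[\S5]{CS}. The proof of (2) adapts the induction of \cite{IMST,Sai}.

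\begin{prp}\label{prp:ideal}
The following hold on every noetherian scheme $X$.
\begin{enumerate}
\item The torsionfree classes that are Hom ideals are exactly the $\cA{\Phi}X$ with $\Phi\subseteq X$.
\item A tensor ideal closed under direct summands and extensions is Serre.
\end{enumerate}
\end{prp}
\begin{proof}
(1) Each $\cA{\Phi}X$ is a Hom ideal by \eqref{eq:AssHom}. For $F,J\in\R_x$, the natural morphism $F\to\sHom(\sHom(F,J),J)$ is invertible at $x$, and hence injective. The converse now follows from Corollary \ref{cor:dev}.

(2) Let $\X$ be such a subcategory. By Lemma \ref{lem:dev}, it suffices to show that $\R_x\subseteq\X$ whenever $x\in\Supp F$ for some $F\in\X$. By noetherian induction, we may assume that $\X$ contains all coherent torsion sheaves on $Z:=Z_x$.

Let $J\in\R_x$, and let $r\geq1$ be the rank of $F|_Z$. Choose a coherent subsheaf $E\subseteq\sHom(F|_Z,J^{\oplus r})$ whose stalk at $x$ is spanned by an isomorphism. Then $G:=F\otimes E$ lies in $\X$, and the evaluation $G\to J^{\oplus r}$ is invertible at $x$. By the Artin--Rees lemma, there is a nonzero ideal $I\subseteq\OO_Z$ such that $G\to J^{\oplus r}\oplus G/IG$ is injective. Its cokernel is a torsion sheaf on $Z$. Hence its target lies in $\X$, and so does $J$.
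\end{proof}

\section{Classifying Serre subcategories without an ample line bundle}

In this section, we prove Theorem \ref{C}. Finite intersections of fractional ideals take the place of negative twists by an ample line bundle.

\begin{lem}\label{lem:intersect}
Let $Z$ be an integral noetherian scheme with function field $K$, let $J$ be a fractional ideal, and let $0\ne G\in\coh Z$. There are $f_1,\dots,f_r\in K^\times$ and a nonzero morphism $J\cap f_1J\cap\dots\cap f_rJ\to G$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:dev}, we may assume that $G$ is a fractional ideal on $Z_y$ for some $y\in Z$. By Nakayama's lemma, there is a nonzero $\OO_{Z,y}$-linear map $J_y\to\kappa(y)$. It defines a morphism $\varphi$ from $J$ to the constant sheaf $\kappa(y)$ on $Z_y$.

Cover $Z_y$ by affine open subsets $U_1,\dots,U_r$ of $Z$, each containing $y$. Clearing denominators, choose $f_i\in\OO_Z(U_i)$ with $f_i(y)\ne0$ and $f_i\varphi(J(U_i))\subseteq G(U_i)$. Put $J':=J\cap\bigcap_if_iJ$. Then $\varphi(J')\subseteq G$, as we see on each $U_i$. Since each $f_i$ is a unit at $y$, we have $J'_y=J_y$. So $\varphi|_{J'}\neq0$.
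\end{proof}

\begin{thm}\label{thm:Serre}
Let $\Phi\subseteq X$. The assignments $\cS\mapsto\Ass\cS$ and $\Theta\mapsto\cA{\Theta}X$ are mutually inverse bijections between the Serre subcategories of $\cA{\Phi}X$ and the specialization-closed subsets of $\Phi$.
\end{thm}
\begin{proof}
Put $\X:=\cA{\Phi}X$. An associated point of a quotient of $F$ is a specialization of an associated point of $F$. Hence $\cA{\Theta}X$ is a Serre subcategory of $\X$ if $\Theta$ is specialization-closed in $\Phi$.

Conversely, let $\cS$ be a Serre subcategory of $\X$. It is extension-closed in $\coh X$. Since $\X$ is closed under subobjects, we also have:
\begin{itemize}
\item[$(\dagger)$] A morphism from an object of $\cS$ to an object of $\X$ has its kernel and image in $\cS$.
\end{itemize}
Let $x\in\Ass F$ with $F\in\cS$. All terms and factors of the filtration in Lemma \ref{lem:dev} (2) lie in $\X$, and hence in $\cS$. One factor has $x$ as an associated point. So $\cS$ contains a fractional ideal $J$ on $Z_x$, and with it the isomorphic sheaves $fJ$ for $f\in\kappa(x)^\times$.

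If $J_1,J_2\in\cS$ are fractional ideals on $Z_x$, then $J_1\cap J_2$ is the kernel of $J_1\oplus J_2\to J_1+J_2$, so it lies in $\cS$ by $(\dagger)$. By Lemma \ref{lem:intersect}, every nonzero coherent sheaf on $Z_x$ thus receives a nonzero morphism from an object of $\cS$. Lemma \ref{lem:absorb} and $(\dagger)$ now give $\R_y\subseteq\cS$ for all $y\in\Phi\cap Z_x$. Therefore $\Ass\cS$ is specialization-closed in $\Phi$, and $\cS=\cA{\Ass\cS}X$ by Lemma \ref{lem:dev} (2).
\end{proof}

If $\dim X<\infty$, the maximal pure sheaves are those whose associated points are generic points of components of dimension $\dim X$ \cite[\S A.3]{Sai}. This gives the following.

\begin{cor}
On any noetherian scheme of finite dimension, the Serre subcategories of the category of maximal pure sheaves correspond bijectively to the sets of irreducible components of maximal dimension.\qed
\end{cor}

\section{Examples}

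In this section, $k$ is an algebraically closed field.

\subsection{Schemes that are not divisorial}
In this subsection, we test the conditions of Theorem \ref{B} for $\LL=\Pic X$.

\begin{ex}\label{ex:regular}
The conditions hold if $X$ is locally factorial, and in particular if it is regular. To see this, we may assume that $X$ is integral. Given $x$, cover $Z_x$ by affine open neighbourhoods $U_1,\dots,U_r$ of $x$ in $X$. Choose $f_i\in\OO_X(U_i)$ vanishing on $U_i\setminus U_1$ but not at $x$. Let $D$ be the sum of the closures in $X$ of the divisors of the $f_i$ on $U_i$. Then $D$ is an effective Cartier divisor that contains $Z_x\setminus U_1$ and misses $x$. So $\OO_X(D)|_{Z_x}$ is big.

For instance, let $X$ be the affine plane over $k$ with a doubled origin. As $\Pic X=0$, \emph{all} torsionfree classes of $\coh X$ are classified by the subsets of $X$. Every vector bundle on $X$ is pulled back from $\mathbb A^2$ and is therefore globally generated, whereas the ideal of one origin is not. So vector bundles do not generate the quasi-coherent sheaves, and the hypotheses of \cite{Sai,Sai2} fail.
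\end{ex}

\begin{ex}\label{ex:glue}
We use the classical construction of non-projective surfaces by pinching. Blow up a point on a fibre of $\mathbb P^1\times\mathbb P^1\to\mathbb P^1$ to obtain a surface $Y_1$ with a fibre $C_0+C_1$. Blow up a point of $C_1\setminus C_0$ to obtain $Y_2$ with a fibre $C_0+C_1+C_2$, keeping the names of strict transforms.

For $r=1,2$, let $B\subseteq Y_r$ be a smooth fibre, and glue $B$ to $C_0$ by an isomorphism. The result is a proper integral surface $X_r$ with normalization $\nu\colon Y_r\to X_r$ \cite[\S\S5--6]{Fer}. By patching \cite[\S2]{Fer}, a line bundle $M$ on $Y_r$ descends to $X_r$ if and only if $M\cdot B=M\cdot C_0$. Equivalently, $M\cdot C=0$ for $C:=C_1+\dots+C_r$.

(1) Every line bundle on $X_1$ has degree zero on the proper curve $\nu(C_1)$, so none is big there. All the conditions of Theorem \ref{B} fail on $X_1$.

(2) On $Y_2$ we have $C\cdot C_1=-1$ and $C\cdot C_2=0$. For an ample divisor $H$, the big divisor $M:=H+(H\cdot C)C$ satisfies $M\cdot C=0$. So it descends to a line bundle $L$ on $X_2$. We have $M\cdot C_1=-H\cdot C_2<0$, and $M$ is positive on every other integral curve. Thus $L$ or $L^{-1}$ is ample on each integral curve of $X_2$.

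The bundle $L$ is also big. Indeed, let $\mathfrak c$ be the conductor and $I$ the ideal of the complement of a nonempty affine open subset of $X_2$. Lemma \ref{lem:big} gives a nonzero section of $\mathfrak cI\OO_{Y_2}\otimes\nu^*L^n$, and this is a section of $I\otimes L^n$. So all the conditions of Theorem \ref{B} hold on $X_2$.

However, $X_2$ is not divisorial. Suppose that the nonvanishing locus of a section of a line bundle $L'$ were an affine neighbourhood of $\nu(C_1\cap C_2)$. Then $\nu^*L'$ would have positive degree on both $C_1$ and $C_2$, contradicting $\nu^*L'\cdot C=0$.
\end{ex}

\subsection{Torsionfree classes with no condition on twists}
Call $\Phi\subseteq X$ \emph{rigid} if $\cA{\Phi}X$ is the only torsionfree class $\X$ with $\Ass\X=\Phi$. In this subsection, we apply Theorem \ref{A} with $\LL=\{\OO_X\}$.

\begin{cor}\label{cor:surface}
\leavevmode
\begin{enumerate}
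\item Every specialization-closed subset of a noetherian scheme is rigid.
\item Let $X$ be a separated curve of finite type over $k$, possibly reducible or nonreduced. Then $\Phi$ is rigid if and only if it contains a closed point of each proper integral curve whose generic point it contains.
\item Let $X$ be a connected smooth projective surface over $k$ with generic point $\eta$. If $\eta\notin\Phi$, then $\Phi$ is rigid if and only if the condition in {\upshape(2)} holds. If $\eta\in\Phi$, it is rigid if and only if that condition holds and the intersection form is not negative semidefinite on the span of the curves with generic point in $\Phi$.
\end{enumerate}
\end{cor}
\begin{proof}
If $Z_x\subseteq\Phi$, the inequalities in Definition \ref{dfn:big} are vacuous. This proves (1) and deals with closed points in (2) and (3).

For the other points, use Proposition \ref{prp:Weil}. A separated integral curve that is not proper is affine, and an effective divisor on a proper normal curve is big exactly when it is nonzero. This proves (2).

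For (3), it remains to consider $\eta$. If $D$ is effective and big, the positive part of its Zariski decomposition is supported on $D$ and has positive square. Conversely, suppose that $(D_1-D_2)^2>0$, where $D_1,D_2$ are effective and have no common component. Then $D_i^2>0$ for some $i$, and this $D_i$ is big by the Riemann--Roch theorem.
\end{proof}

For a smooth projective curve, (2) recovers the result of \cite[\S5.3]{Sai}. On $\mathbb P^2$, the set consisting of $\eta$, the generic point of a curve and a closed point of that curve is rigid. The set $\{\eta\}$ is not, and a standard construction with quiver representations shows how far it is from being so.

\begin{prp}\label{prp:wild}
Let $\Lambda$ be a finite-dimensional $k$-algebra. The poset of torsionfree classes of $\mathsf{mod}\,\Lambda$ embeds in the poset of torsionfree classes $\X\subseteq\coh\mathbb P^2$ with $\Ass\X=\{\eta\}$.
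\end{prp}
\begin{proof}
Let $a_1,\dots,a_r$ generate $\Lambda$. For large $d$, choose distinct monomials $m_1,\dots,m_r$ of degree $d$ in the coordinates $x,y,z$, none of them a pure power. For $M\in\mathsf{mod}\,\Lambda$, let $E(M)$ be the cokernel of
\[
\bigl(x^d,\ y^d,\ z^d+\textstyle\sum_im_ia_i\bigr)\colon M\otimes_k\OO(-d)\to M^{\oplus3}\otimes_k\OO .
\]
This map is injective on every fibre, so $E(M)$ is a globally generated vector bundle. Since $H^0(E(M))=M^{\oplus3}$, a morphism $E(M)\to E(N)$ lifts uniquely to the presentations. Comparing coefficients of monomials shows that the lift comes from a unique $\Lambda$-linear map $M\to N$. So $E$ is fully faithful.

A torsionfree class $\mathcal F$ of $\mathsf{mod}\,\Lambda$ belongs to a torsion pair $(\mathcal T,\mathcal F)$. Let $\X_{\mathcal F}$ consist of the torsionfree coherent sheaves $G$ with $\Hom(E(T),G)=0$ for all $T\in\mathcal T$. This is a torsionfree class containing $\OO(-1)$, and it increases with $\mathcal F$. Finally, $E(M)\in\X_{\mathcal F}$ if and only if $M\in\mathcal F$, so we obtain an embedding of posets.
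\end{proof}

\appendix
\section{Basics of formal prime divisors}\label{app}

In this appendix, we prove the facts from local algebra used in Section 3. Let $Z$ be an integral noetherian scheme with function field $K$. Recall that $\depth M\le\dim R/P$ for a finitely generated module $M$ over a noetherian local ring $R$ and $P\in\Ass M$. Recall also that, for a flat homomorphism $R\to S$ of noetherian rings,
\begin{equation}\label{eq:flat}
\Ass S=\bigcup_{P\in\Ass R}\Ass_S(S/PS),
\end{equation}
and that the members of $\Ass_S(S/PS)$ lie over $P$ \cite[Theorems 17.2 and 23.2]{Mat}. The normalization of a complete noetherian local domain is finite and local.

\begin{lem}\label{lem:finite}
Let $W\subsetneq Z$ be closed. For a fractional ideal $J$, only finitely many $y\in W$ satisfy $\depth J_y=1$. Only finitely many formal prime divisors have their centre in $W$.
\end{lem}
\begin{proof}
We may assume that $Z$ is affine and that a nonzero function $a$ vanishes on $W$. The points in the first assertion then lie in $\Ass(J/aJ)$. The second assertion follows, because a centre $y$ satisfies $\depth\OO_{Z,y}=\depth\wh\OO_{Z,y}=1$.
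\end{proof}

\begin{lem}\label{lem:normal}
If the normalization $Z'\to Z$ is finite, the formal prime divisors with centre $y$ correspond, together with their valuations, to the prime divisors of $Z'$ whose generic point lies over $y$.
\end{lem}
\begin{proof}
Let $y\neq\eta$. The finite extension $\wh\OO_{Z,y}\subseteq\prod_{y'\mapsto y}\wh\OO_{Z',y'}$ of torsionfree $\OO_{Z,y}$-algebras becomes an equality after tensoring with $K$. So the associated primes correspond, and the corresponding quotient domains have the same dimension and normalization. If $y'$ has codimension one, then $\wh\OO_{Z',y'}$ is a discrete valuation ring. Otherwise it has depth at least two, and has no one-dimensional associated prime.
\end{proof}

\begin{lem}\label{lem:flat}
Let $q\in Z$ be a point other than the generic point, and let $R:=\OO_{Z,q}\to S$ be a flat local homomorphism of noetherian local rings. Let $P\in\Ass S$ satisfy $\dim S/P=1$, and let $V\supseteq S/P$ be a discrete valuation ring dominating $S/P$. Then the valuation of $V$ restricts on $K$ to a positive multiple of a formal prime divisor with centre $q$.
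\end{lem}
\begin{proof}
By flatness, $R\to V$ is injective. The kernel $P'$ of $\wh S\to\wh V$ is a nonmaximal prime containing $P\wh S$. So it is minimal over $P\wh S$ and $\dim\wh S/P'=1$. By \eqref{eq:flat}, $P'\in\Ass\wh S$. Applying \eqref{eq:flat} to the flat map $\wh R\to\wh S$, we find that $P_0:=P'\cap\wh R$ lies in $\Ass\wh R$ and that $P'\in\Ass(\wh S/P_0\wh S)$. As $P_0\cap R=0$, the prime $P_0$ is not maximal.

Let $C_0$ be the normalization of $\wh R/P_0$. If $\dim C_0\ge2$, then $C_0$ has depth at least two. By flatness, so does the finite $\wh S$-module $C_0\otimes_{\wh R}\wh S$. But this module contains $\wh S/P_0\wh S$, and so has the one-dimensional associated prime $P'$, a contradiction. Hence $(q,P_0)$ is a formal prime divisor. Its valuation ring $C_0$ is dominated by $\wh V$, which proves the assertion.
\end{proof}

The last two lemmas are classical.

\begin{lem}\label{lem:pure}
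Let $Y$ be a normal integral noetherian scheme and $U$ a nonempty open subset whose inclusion is affine. Then each irreducible component of $Y\setminus U$ has codimension one.
\end{lem}
\begin{proof}
At the generic point $y$ of a component, the punctured spectrum of $\OO_{Y,y}$ is affine. If $\dim\OO_{Y,y}\ge2$, its ring of functions is $\OO_{Y,y}$ by normality, which is impossible.
\end{proof}

\begin{lem}[Chevalley]\label{lem:Chev}
Let $M$ be a finitely generated module over a complete noetherian local ring $(A,\mm)$, and let $(M_i)$ be a downward directed family of submodules with zero intersection. For each $n$, some $M_i$ lies in $\mm^nM$.
\end{lem}
\begin{proof}
Among the images of the $M_i$ in the artinian module $M/\mm^nM$, there is a smallest one, say $N_n$. The maps $N_{n+1}\to N_n$ are surjective. Since submodules of $M$ are closed, $\varprojlim N_n\subseteq\bigcap_iM_i=0$. Hence every $N_n$ is zero.
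\end{proof}

\end{document}
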